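\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\uP}{\underline{P}}

\title{The Query Complexity of Learning\\ Independent Random Utility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an independent random utility model, each of $n$ items draws a utility independently from its own unknown distribution. A customer who is offered a slate of items picks the one of highest utility. We ask how many adaptively chosen slates must be offered in order to predict the choice distribution of \emph{every} slate within total variation distance $\eps$. We show that the answer is
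\[
n^{\Theta\left(1+\log(1/\eps)/\log\log n\right)}
\]
whenever $\eps\ge\exp(-\log^{c}n)$, where $c>0$ is an absolute constant. Over the whole range of $\eps$, polynomially many queries suffice if and only if $\eps\ge 1/\mathrm{polylog}(n)$. We also prove an upper bound of $n^{O(\log(1/\eps))}$ for every $\eps$. At $\eps=1/n$, its exponent is optimal up to a factor $O(\log\log n)$. The upper bounds assume nothing about the shapes of the distributions. To our knowledge, the best previous bound for this class was exponential in a power of $n$, even for constant $\eps$.
\end{abstract}

\section{Introduction}

Nora runs a grocery and can stock any subset of $n$ brands of tea. Each customer takes the brand on the shelf that he likes best. Nora may rearrange the shelf between customers. She sees what each of them takes, but never how much he likes it. How many customers must she watch before she can forecast the market shares for all $2^n-1$ possible shelves?

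The standard description of such customers is a \emph{random utility model} (RUM) \cite{Thu27,BM60}. A customer draws a vector of utilities and picks the best item from the offered set, which is called a \emph{slate}. Nora's question has been studied for two extreme classes of RUMs. In the multinomial logit model \cite{Luce59}, the utilities are independent shifts of one Gumbel distribution, and Chierichetti et al.\ \cite{CGK26} showed that $\Theta(n\eps^{-2}\log n)$ queries are necessary and sufficient for error $\eps$. For arbitrary RUMs, one needs slates of size $\Theta(\sqrt n)$, and the known algorithms use a number of queries exponential in a power of $n$ \cite{CGK24}.

Between these extremes lies the classical family of \emph{independent} RUMs \cite{BM60,Suck02}, in which the utilities are independent but otherwise arbitrary. It contains the logit model and Thurstone's model with independent Gaussian utilities. It also allows a brand that most customers dislike and a few love, which the logit model cannot express.

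Two features make this family hard to learn. First, the distributions cannot be recovered from choices. With two items, for instance, all that can be observed is a single number. Second, a slate contains each item at most once, so we cannot compare an item with a copy of itself. As a result, a few items can look ordinary on every slate except those that contain all of them. \emph{Does independence alone make it possible to learn all slates from polynomially many queries?}

\subsection{Our Contributions}

Let $Q(n,\eps)$ be the number of queries needed to learn an independent RUM on $n$ items within total variation distance $\eps$ on every slate. The answer to the question depends on the accuracy, and we locate the threshold.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $0<\eps\le\frac14$. Write $L=\ln(1/\eps)$.
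\begin{enumerate}
\item If $L\le(\ln n)^c$, then $Q(n,\eps)=n^{\Theta(1+L/\ln\ln n)}$.
\item For every $\eps$ we have $Q(n,\eps)\le n^{O(L)}$. For $\eps\ge 1/n$ we have $Q(n,\eps)\ge n^{\Omega(1+L/\ln\ln n)}$.
\end{enumerate}
In particular, $Q(n,\eps_n)$ is polynomial in $n$ if and only if $\eps_n\ge(\log n)^{-O(1)}$.
\end{theorem}

Thus, for every fixed $\eps$, the number of queries is bounded by a polynomial whose degree does not depend on $\eps$. Our learners output an independent RUM, while the lower bound allows any output. See Table~\ref{tab} for a comparison.

The theorem counts queries only. Our learners search over all models that fit the data, and we do not know how to do this efficiently. For $1/n\le\eps<\exp(-(\ln n)^c)$, a factor $O(\log\log n)$ remains between the exponents. We have not tried to optimize any constants.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
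Family & Accuracy & Number of queries\\
\hline
Multinomial logit \cite{CGK26} & $\eps$ & $\Theta(n\eps^{-2}\log n)$\\
\hline
Arbitrary RUM \cite{CGK24} & constant & at most $\exp(n^{O(1)})$\\
\hline
Independent RUM & $\eps\ge1/\mathrm{polylog}(n)$ & $n^{\Theta(1)}$\\
(this paper) & $\eps\ge\exp(-(\ln n)^c)$ & $n^{\Theta(1+L/\ln\ln n)}$\\
 & $\eps=1/n$ & from $n^{\Omega(\log n/\log\log n)}$ to $n^{O(\log n)}$\\
\hline
\end{tabular}
\caption{Learning the choice distributions of all slates}
\label{tab}
\end{table}

\subsubsection*{Upper Bounds}

The learner repeatedly finds a slate on which two models that fit the data disagree, and makes queries around that slate. The work lies in showing that this process ends quickly. Slates that are alike in the true model need not be alike in a rival model, so the queries must force them to be. We use three ingredients.

\paragraph{Cut Lemma.}
The winner of a slate almost always comes from a top portion of the distributions whose quantiles have a small sum. Adding a few items to the slate suppresses everything far below this portion and rarely changes the winner. Only $O(n^3)$ such additions are needed to serve all slates. This reduces the problem to slates in which few items beat a given item.

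\paragraph{Exchange Lemma.}
Call an item small if it is unlikely to beat the given item. A set of small items can be replaced by another set with nearly the same total distribution function, up to a correction of low degree. The correction is also accurate in every rival model.

\paragraph{Clock Lemma.}
Suppose that many disjoint sets of large items behave like a new set. The number of their items that beat the given item serves as a clock. Conditioned on this clock, the new items are nearly independent. Monotonicity of distribution functions gives an observable certificate of this fact.

\medskip
A resolution of $1/\log^{\Omega(1)}n$ in the last two lemmas costs only polynomially many queries. Corrections of degree $R$ raise this resolution to the power $R$ at a cost of $n^{O(R)}$. This accounts for the exponent in Theorem~\ref{thm:main}.

\subsubsection*{Lower Bound}

We hide $k$ special items among otherwise identical ones. Their densities oscillate at frequency $\mathrm{poly}(k,\log n)$, and the oscillations cancel unless all $k$ items are offered together. Large slates are decided before the oscillations begin. The learner must therefore guess the special items, which takes $n^{\Omega(k)}$ queries, or accept an error of $(k\log n)^{-O(k)}$.

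\subsection{Related Works}

The closest works are \cite{CGK26,CGK24}, whose query model and learning goal we adopt. Susan et al.\ \cite{SGEK22} study active learning of general ranking-based choice models, with polynomial bounds under a random model for the rankings. For independent utilities, Azari Soufiani et al.\ \cite{APX12} study parametric inference, Saha and Gopalan \cite{SG20} study identification of the best item, and Alovisetti et al.\ \cite{AMM26} study ranking under log-concave noise. Suck \cite{Suck02} asks which choice probabilities have an independent representation.

Several of our tools have precedents. Querying where consistent hypotheses disagree is standard in active learning \cite{CAL94}. Hu et al.\ \cite{HHSW21} show that the revenue of an auction comes from top portions of the priors whose quantiles sum to $O(\log(1/\eps))$. We use the same truncation for the winner of a slate. The certificate in the Clock Lemma uses duplicate variables, as in Chebyshev's sum inequality and the work of Ginibre \cite{Gin70}. The polynomial in Section~\ref{sec:small} is of the kind used for approximate inclusion--exclusion \cite{KLS96,BCWZ99}. Chen and Moitra \cite{CM19} showed that a mixture of $O(k^2)$ product distributions can match the uniform distribution in all multilinear moments of order below $k$, and hid such a mixture on a random set of coordinates. Lemma~\ref{lem:design} is a version of their moment-matching result, which we prove with the numerical bounds that we need.

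\section{Preliminaries}

\subsection{Model}

The items $j\in[n]$ have independent atomless utilities $U_j$. This also covers atoms, if ties are broken by independent uniform labels: replace each utility and its label by the corresponding randomized quantile in the average of the $n$ distributions. A \emph{slate} is a nonempty set $S\subseteq[n]$. A query to $S$ draws fresh utilities and returns the item of $S$ with the highest one. We write $P_S$ for the distribution of this winner.

We define $Q(n,\eps)$ as the least number of queries with which an adaptive randomized algorithm can, for every independent RUM, output distributions $\hat P_S$ such that $\max_S\TV(P_S,\hat P_S)\le\eps$ with probability at least $\frac23$.

\subsubsection*{Arrival Times}

Let $T_j$ be the value of the function $x\mapsto\sum_l\Pr[U_l>x]$ at $x=U_j$. We call $T_j$ the \emph{arrival time} of $j$, and write $F_j$ for its distribution function. The probability integral transform gives $\sum_jF_j(t)=t$ on $[0,n]$. The winner is almost surely the first item to arrive, so
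\begin{equation}\label{eq:win}
P_S(i)=\int\prod_{j\in S\setminus\{i\}}\big(1-F_j(t)\big)\,dF_i(t).
\end{equation}
Let $H_S=\sum_{j\in S}F_j$. This function is $1$-Lipschitz, because $H_S$ and $H_{[n]\setminus S}$ are nondecreasing and sum to $t$.

For a level $z>0$, the \emph{crossing time} $t_z(S)$ is the least integer $t\le n$ with $H_S(t)\ge z$, or $\infty$ if there is none. It takes at most $n+1$ values. With $H_S(\infty)=|S|$, we always have
\begin{equation}\label{eq:cross}
H_S(t_z(S))\le z+1,\qquad \Pr[\text{no item of $S$ arrives by time }t_z(S)]\le e^{-z}.
\end{equation}
Crossing times refer to the true model and are used only in the analysis. Primes mark quantities in a rival model.

\subsection{Technical Preliminaries}

\subsubsection*{Concentration}

Let $X$ be a sum of at most $N$ independent $[0,1]$-valued variables, with mean $\mu$. We use the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge x]\le(e\mu/x)^x$ for $x\ge\mu$. We also use Hoeffding's bound $\Pr[|X-\mu|\ge x]\le2e^{-2x^2/N}$.

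\subsubsection*{Underestimates}

\begin{lemma}\label{lem:under}
If $\uP(i)\le P_S(i)$ and $\uP'(i)\le P'_S(i)$ for all $i\in S$, then
\[
\TV(P_S,P'_S)\le 1-\sum_{i\in S}\uP(i)+\sum_{i\in S}|\uP(i)-\uP'(i)|.
\]
\end{lemma}
\begin{proof}
Sum the inequality $(P_S(i)-P'_S(i))_+\le P_S(i)-\uP(i)+|\uP(i)-\uP'(i)|$ over $i$.
\end{proof}

\subsubsection*{Elementary Symmetric Polynomials}

Write $e_q$ for the elementary symmetric polynomial of degree $q$.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(a)] If $x$ has entries in $[0,1]$ with sum $h$, then $(h-q)_+^q\le q!\,e_q(x)\le h^q$.
\item[(b)] Let $w$ be a real vector with $a=\sum_jw_j$ and $s=(\sum_jw_j^2)^{1/2}$. For even $R\ge2$,
\[
|R!\,e_R(w)|\le(|a|+Rs)^R\qquad\text{and}\qquad a^R\le2\,R!\,e_R(w)+3(5R^2s)^R.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose $q$ distinct indices in order. At each step the unused entries have sum between $(h-q)_+$ and $h$.

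For (b), recall that $R!\,e_R(w)$ is a signed sum over the permutations of $[R]$, in which each cycle of length $l$ contributes a factor $\sum_jw_j^l$. For $l\ge2$ this factor has absolute value at most $s^l$. At most $\binom RfR^{R-f}$ permutations have exactly $f$ fixed points. Hence
\[
|R!\,e_R(w)-a^R|\le(|a|+Rs)^R-|a|^R,
\]
which gives the first inequality. If $|a|\ge4R^2s$, the right side is at most $(e^{1/4}-1)a^R\le a^R/2$. Otherwise both $a^R$ and $|R!\,e_R(w)|$ are at most $(5R^2s)^R$. The second inequality follows in either case.
\end{proof}

\section{Upper Bound: Key Ingredients and the Optimal Exponent}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is a constant $b_0$ such that the following holds for all integers $n\ge2$, $r\ge1$ and $b\ge\max\{b_0,\,30r^2,\,2\ln\ln(n+1)\}$. With $n^{O(r)}\exp(b^{O(1)})$ queries, one can output an independent RUM that, with probability at least $\frac23$, is within total variation distance $6b^{-r}$ of the true model on every slate.
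\end{theorem}

Throughout this section $R=2r+10$, and $b_0$ is a sufficiently large constant. Note that $2R+1\le b$ and $e^{-b}\le b^{-r}$. The next three subsections develop the ingredients, and Subsection~\ref{sec:proof} gives the algorithm.

\subsection{Ingredient 1: Cut Lemma}

A \emph{chain mixture} on $V\subseteq[n]$ is a family of nondecreasing functions $p_j:[0,1]\to[0,1]$, $j\in V$. It defines a random set $B$: draw $u$ uniformly from $[0,1]$, and include each $j$ independently with probability $p_j(u)$. For $X\subseteq V$ write
\[
h_X=\sum_{j\in X}p_j,\qquad \pi_X=\prod_{j\in X}(1-p_j),\qquad g(X)=\E\,\pi_X=\Pr[B\cap X=\emptyset].
\]
We refer to the mixture by the letter $g$, and take all norms over $u$. A set $X$ is \emph{light} if $\|h_X\|_{2R}\le b^9$.

Chain mixtures arise as follows. Fix an item $i$ and a set $Y$. The measure
\[
d\mu_i=\prod_{j\in Y\setminus\{i\}}(1-F_j)\,dF_i
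\]
has total mass $m_i=P_{Y\cup\{i\}}(i)$. If $m_i>0$, let $t(u)$ be the quantile function of $\mu_i/m_i$, and set $p_j(u)=F_j(t(u))$ for $j\notin Y\cup\{i\}$. We call this the \emph{mixture of $(i,Y)$}. By \eqref{eq:win}, it satisfies
\begin{equation}\label{eq:mix}
m_i\,g(X)=P_{X\cup Y\cup\{i\}}(i).
\end{equation}

The \emph{type} of a slate is the triple $(t_0,t_1,t_2)$ of its crossing times at the levels
\[
z_0=b,\qquad z_1=2b^6,\qquad z_2=2b^6\ln(n+1).
\]
There are at most $(n+1)^3$ types. Disjoint sets $Y_1,\dots,Y_r$ form a \emph{cut} for a type if, for every $l$,
\[
H_{Y_l}(t_0)\le\frac1b,\qquad H_{Y_l}(t_1)\ge b^2\ \text{ if }t_1<\infty,\qquad H_{Y_l}(t_2)\ge b^2\ln(n+1)\ \text{ if }t_2<\infty .
\]
For nonempty $I\subseteq[r]$ write $Y_I=\bigcup_{l\in I}Y_l$. For $i\in S$ define
\begin{equation}\label{eq:ie}
\uP(i)=\Pr[\,i\text{ wins }S\cup Y_l\text{ for some }l\,]=\sum_{I\neq\emptyset}(-1)^{|I|+1}P_{S\cup Y_I}(i).
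\end{equation}
In every model, $\uP(i)\le P_S(i)$.

\begin{lemma}[Cut Lemma]\label{lem:cut}
\begin{enumerate}
\item Take any slate. Assign its items independently, each to $Y_l$ with probability $b^{-4}$ for every $l$, and to no set otherwise. The result is a cut for the type of this slate with probability at least $\frac12$.
\item Let $Y_1,\dots,Y_r$ be a cut for the type of a slate $S$. Then $\sum_{i\in S}\uP(i)\ge1-2b^{-r}$.
\item In the setting of part 2, fix $Y=Y_I$. Then $\sum_{i\in S}m_i\le b^7$. Moreover, the items $i\in S$ for which $S\setminus(Y\cup\{i\})$ is not light in the mixture of $(i,Y)$ have total mass $\sum m_i\le b^{-R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, fix $l$. The first condition fails with probability at most $b(b+1)b^{-4}$, by Markov's inequality and \eqref{eq:cross}. Each of the other two fails with probability at most $e^{-b^2/4}$, by the Chernoff bound. A union bound over $l$ finishes the proof.

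For part 2, $1-\sum_i\uP(i)$ is the probability that every $Y_l$ has an item that arrives before all of $S$. In that event, either no item of $S$ arrives by time $t_0$, or every $Y_l$ has an item that does. The sets $Y_l$ are disjoint, so the probability is at most $e^{-b}+\prod_lH_{Y_l}(t_0)\le2b^{-r}$.

For part 3, note that $d\mu_i\le e^{1-H_Y}dF_i$. Let $0\le q\le2R$. Splitting the integral at $t_1$ and $t_2$ gives
\begin{align*}
\sum_{i\in S}\int H_S^q\,d\mu_i
&\le e\int H_S^q\,e^{-H_Y}\,dH_S\\
&\le e\Big[(z_1+1)^{q+1}+e^{-b^2}(z_2+1)^{q+1}+(n+1)^{-b^2}n^{q+1}\Big]\le b^{7(q+1)}.
\end{align*}
The last two terms in the bracket are at most $1$, since $\ln(z_2+1)\le b$ and $q+1\le b$. The case $q=0$ is the first claim. If $S\setminus(Y\cup\{i\})$ is not light, then $m_i\le b^{-18R}\int H_S^{2R}d\mu_i$. The case $q=2R$ thus bounds the total mass of such items by $b^{7-4R}\le b^{-R}$.
\end{proof}

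\subsection{Ingredient 2: Exchange Lemma}

It remains to learn a chain mixture on its light sets. We fix the parameters
\[
M=b^{10},\quad \theta=b^{-30},\quad k=M\theta^{-5},\quad \alpha=(\theta/k)^2,\quad m=k\alpha^{-3},\quad \zeta=9^{-mk}n^{-2R}.
\]
Let $g$ be the true mixture and $g'$ a rival. They \emph{agree} on $X$ if $|g(X)-g'(X)|\le2\zeta$.

Every multilinear polynomial in the variables $p_j$ can be written as $\sum_Xc_X\pi_X$. Its \emph{support} consists of the sets with $c_X\ne0$, and its \emph{weight} is $\sum_X|c_X|$. For example, $\prod_{j\in A}p_j$ is supported on the subsets of $A$ and has weight $2^{|A|}$. Our choice of $\zeta$ gives the following rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{if $\Psi$ has weight at most $4^{mk}n^{2R}$ and $g,g'$ agree on its support,}\\
\text{then }|\E\,\Psi-\E'\,\Psi|\le2^{-mk}.
\end{gathered}
\end{equation}
Every weight below satisfies this bound, and $2^{-mk}$ is far smaller than the quantities $b^{-O(R)}$ with which we compare it.

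Call $X$ \emph{bounded} in a mixture if $\|h_X\|_{2R}\le M$. Call an item $j$ \emph{large} if $p_j(1-\theta^{3R})>\theta^3$ in the true mixture, and \emph{small} otherwise. The \emph{profile} of $X$ lists the values $\lfloor\min\{h_X(u),k\}/\alpha\rfloor$ in the true mixture, at all multiples $u$ of $\alpha^{R+2}$ in $[0,1]$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If two mixtures agree on all sets of size at most $2R$, then a set that is light in one is bounded in both.
\item[(b)] A set that is bounded in $g$ has at most $k$ large items.
\item[(c)] There are at most $\exp(b^{O(1)})$ profiles. Each profile has an exceptional set of measure at most $\alpha^R$, outside which the functions $\min\{h_X,k\}$ of any two sets with that profile differ by at most $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $q=2R$. The polynomial $q!\,e_q((p_j)_{j\in X})$ has weight at most $(2n)^q$. By Lemma~\ref{lem:sym}(a) and \eqref{eq:rule}, its mean is at most $b^{9q}+1$ in both mixtures. Applying Lemma~\ref{lem:sym}(a) again gives $\|h_X\|_q\le q+(b^{9q}+1)^{1/q}\le M$.

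For (b), monotonicity gives $\theta^{3R}h_X(1-\theta^{3R})^{2R}\le M^{2R}$. Hence there are at most $M\theta^{-3/2}/\theta^3\le k$ large items.

For (c), a profile is determined by the first grid point at which it reaches each of its $k/\alpha$ positive levels. So there are at most $(\alpha^{-R-2}+2)^{k/\alpha}$ profiles. The exceptional set consists of the at most $k/\alpha$ grid cells across which the profile changes. Its measure is at most $k\alpha^{R+1}\le\alpha^R$.
\end{proof}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Suppose that $g$ and $g'$ agree on all sets of size at most $R$. Let $D$ and $D_0$ be sets of small items that have the same profile and are bounded in both mixtures. Then there is a multilinear polynomial $\Psi$ such that:
\begin{enumerate}
\item $\Psi$ has weight at most $(2n+1)^R$ and is supported on sets $X\subseteq D\cup D_0$ with $|X\sd D_0|\le2R$;
\item in both mixtures, $\|\pi_D-\Psi\|_1\le b^{-2R}$ and $\|\Psi\|_2\le(3M)^R$.
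\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Few small items look large to the rival.}
Let $O=\{j\in D\sd D_0:p'_j(1-\theta^R)>\theta\}$. If $O$ had a subset $A$ of size $R$, then $\E'\prod_{j\in A}p'_j\ge\theta^{2R}$, while $\E\prod_{j\in A}p_j\le2\theta^{3R}$. This contradicts \eqref{eq:rule}, so $|O|<R$.

Put $D_1=D_0\sd O$ and $J=D\sd D_1=(D\sd D_0)\setminus O$. For $j\in J$, let $\sigma_j=1$ if $j\in D$ and $\sigma_j=-1$ otherwise. In either mixture, write
\[
v=(\sigma_jp_j)_{j\in J},\qquad \Delta=\sum_{j\in J}v_j,\qquad h=h_J .
\]
Call $u$ \emph{early} if $u\le1-\theta^R$. In both mixtures $\|h\|_{2R}\le2M$. In both, at early $u$ we have $p_j\le\theta$ for all $j\in J$, and so $\sum_jv_j^2\le\theta h$.

Call a quantity \emph{negligible} if it is at most $(CR^2M\sqrt\theta)^R$ for an absolute constant $C$. Since $R^2M\sqrt\theta\le b^{-3}$, a negligible quantity is at most $b^{-2R}$. By Cauchy--Schwarz, the integral of $h^R$ over any set of measure at most $4\theta^R$ is at most $2\theta^{R/2}(2M)^R$, which is negligible.

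\medskip\noindent\emph{The mean of $\Delta^R$ is negligible in both mixtures.}
In the true mixture, discard the values of $u$ that are not early, the exceptional set of the profile, and the values where $h_D>k$ or $h_{D_0}>k$. By Markov's inequality, the discarded set has measure at most $4\theta^R$. On it, $|R!\,e_R(v)|\le h^R$. Elsewhere $|\Delta|\le\alpha+R\theta^3\le\theta$, and Lemma~\ref{lem:sym}(b) gives $|R!\,e_R(v)|\le(\theta+R\sqrt{\theta h})^R$. Thus the mean of $R!\,e_R(v)$ is negligible in the true mixture. By \eqref{eq:rule}, the same holds in the rival.

In either mixture, Lemma~\ref{lem:sym}(b) gives
\[
\Delta^R\le2\,R!\,e_R(v)+3\big(5R^2\sqrt{\theta h}\big)^R
\]
at early $u$. At all other $u$ we have $\Delta^R\le2\,R!\,e_R(v)+3h^R$. Integrating proves the claim.

\medskip\noindent\emph{Interpolation.}
For $s\in[0,1]$, let $x_j(s)=(1-s)\mathbf 1[j\in D_1]+s\mathbf 1[j\in D]$ and $\Phi(s)=\prod_j(1-x_j(s)p_j)$. Then $\Phi(1)=\pi_D$ and
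\begin{equation}\label{eq:deriv}
\frac{\Phi^{(l)}(s)}{l!}=\sum_{A\subseteq J,\ |A|=l}\ \prod_{j\in A}(-v_j)\prod_{j\notin A}\big(1-x_j(s)p_j\big).
\end{equation}
Let $\Psi=\sum_{l<R}\Phi^{(l)}(0)/l!$. At $s=0$, the term of $A$ has weight $2^{|A|}$ and is supported on sets that differ from $D_1$ only inside $A$. This proves part 1.

The right side of \eqref{eq:deriv} has absolute value at most $h^l/l!$. Hence $|\Psi|\le(1+h)^R$, which bounds $\|\Psi\|_2$. By Taylor's theorem, $|\pi_D-\Psi|\le\max_s|\Phi^{(R)}(s)|/R!\le h^R$. So the values of $u$ that are not early contribute a negligible amount to $\|\pi_D-\Psi\|_1$.

At early $u$, \eqref{eq:deriv} with $l=R$ equals $\Phi(s)e_R(w)$, where $w_j=-v_j/(1-x_j(s)p_j)$. We have $|w_j|\le2p_j$ and $|w_j+v_j|\le2\theta p_j$. Lemma~\ref{lem:sym}(b) therefore gives
\[
|\pi_D-\Psi|\le\big(|\Delta|+2\theta h+2R\sqrt{\theta h}\big)^R .
\]
By Minkowski's inequality, the mean of the right side is negligible in both mixtures.
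\end{proof}

\subsection{Ingredient 3: Clock Lemma}

The last proof used the fact that $\sum_jp_j^2$ is small. This fails for large items, and squares cannot be observed. We control large items by means of other items that resemble them.

\begin{lemma}[Clock Lemma]\label{lem:clock}
Let $W,W_1,\dots,W_m$ be pairwise disjoint sets of size at most $k$ with the same profile, and let $K=W_1\cup\dots\cup W_m$. Suppose that $g$ and $g'$ agree on all $X\subseteq K\cup W$ with $|X\cap W|\le R$. Then there is a multilinear polynomial $\Lambda$, supported on such sets and of weight at most $3^{mk}(2k+1)^R$, with $\|\pi_W-\Lambda\|_2\le(4\theta)^R$ in both mixtures.
\end{lemma}
\begin{proof}
Let $N=|B\cap K|$. In either mixture, put $u_0=u$. Given $(u,N)$, draw $u_1,\dots,u_R$ independently from the conditional law of $u$ given $N$. For $A\subseteq W$ of size $R$, define
\[
\Gamma(A)=\E\prod_{j\in A}\big(p_j(u_0)-p_j(u_1)\big)=\E\prod_{j\in A}\big|p_j(u_0)-p_j(u_1)\big| .
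\]
The two expressions are equal because $R$ is even and, by monotonicity, all factors have the same sign.

\medskip\noindent\emph{The certificate is small in the true mixture.}
Outside the exceptional set of the profile, $|h_K/m-h_W|\le\alpha$. Hoeffding's bound gives $\Pr[|N-h_K(u)|\ge\alpha m]\le2e^{-2/\alpha}\le\alpha^R$. Thus $|h_W(u_0)-N/m|\le2\alpha$ except with probability $2\alpha^R$, and the same holds for $u_1$. By monotonicity, $|p_j(u_0)-p_j(u_1)|\le|h_W(u_0)-h_W(u_1)|$ for $j\in W$. Hence $\Gamma(A)\le(4\alpha)^R+4\alpha^R$.

\medskip\noindent\emph{The certificate is observable.}
For $A'\subseteq A$ and $0\le\nu\le mk$, let $a_\nu(A')=\Pr[N=\nu,\ A'\subseteq B]$. Since $W\cap K=\emptyset$, expanding the first expression for $\Gamma(A)$ gives
\[
\Gamma(A)=\sum_\nu\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\,\frac{a_\nu(A')\,a_\nu(A\setminus A')}{a_\nu(\emptyset)},
\]
with $0/0=0$. Each $a_\nu(A')$ is the mean of a polynomial of weight at most $3^{mk}2^R$. By \eqref{eq:rule}, it differs between the mixtures by at most $2^{-mk}$. On the convex set $\{0\le x,y\le z\}$, the function $xy/z$ is $1$-Lipschitz for the $\ell_1$ norm. So $\Gamma(A)$ differs between the mixtures by at most $3(mk+1)2^R2^{-mk}\le\alpha^R$. It follows that $\Gamma(A)\le(6\alpha)^R$ in both.

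\medskip\noindent\emph{Centering.}
Let $c_{j\nu}=\E[p_j(u)\mid N=\nu]$ in the true mixture, or $0$ if this event is null. Define $c'_{j\nu}$ likewise in the rival. Write $A=\{j_1,\dots,j_R\}$. In the true mixture,
\[
\E\prod_{j\in A}|p_j(u)-c_{jN}|\le\E\prod_{l=1}^R|p_{j_l}(u_0)-p_{j_l}(u_l)|\le\binom{R+1}2\Gamma(A).
\]
The first step is Jensen's inequality. For the second, replace the two arguments in every factor by the largest and the smallest of $u_0,\dots,u_R$, and sum over the possible pairs.

The same bound holds in the rival, with the centers $c'$. Replacing $c'$ by $c$ there costs at most
\[
\sum_{j\in A}\sum_\nu a'_\nu(\emptyset)\,|c_{j\nu}-c'_{j\nu}|\le\sum_{j\in A}\sum_\nu\Big(|a_\nu(\emptyset)-a'_\nu(\emptyset)|+|a_\nu(\{j\})-a'_\nu(\{j\})|\Big)\le\alpha^R .
\]
Therefore, in both mixtures and with the same centers,
\begin{equation}\label{eq:center}
\E\prod_{j\in A}|p_j(u)-c_{jN}|\le(12\alpha)^R .
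\end{equation}

\medskip\noindent\emph{Expansion.}
The probability $\Pr[N=\nu\mid u]$ is a multilinear polynomial $w_\nu$ in $(p_j)_{j\in K}$. The weights of the $w_\nu$ sum to at most $3^{mk}$. Define
\[
\Lambda=\sum_\nu w_\nu\sum_{A\subseteq W,\ |A|<R}\ \prod_{j\in A}(c_{j\nu}-p_j)\prod_{j\in W\setminus A}(1-c_{j\nu}).
\]
It has the stated support and weight. The inner sum is the Taylor polynomial of $\pi_W$ of degree $R-1$ at the point $(c_{j\nu})_{j\in W}$. Taylor's theorem along a segment in $[0,1]^W$ gives
\[
|\pi_W-\Lambda|\le\sum_\nu w_\nu\sum_{A\subseteq W,\ |A|=R}\ \prod_{j\in A}|p_j-c_{j\nu}| .
\]
The right side is at most $k^R$, and by \eqref{eq:center} its mean is at most $(12k\alpha)^R$. Hence $\|\pi_W-\Lambda\|_2^2\le(12k^2\alpha)^R=(12\theta^2)^R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}

We first learn one chain mixture $g$, assuming that we can read values $\hat g(X)$ with $|\hat g(X)-g(X)|\le\zeta$. A chain mixture is \emph{consistent} if it is within $\zeta$ of every value read so far.

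\paragraph{Algorithm 1 (Learning the light sets).}
Start with a list that contains only the empty set, and with an empty pool $Z$ of items.
\begin{enumerate}
\item Read $\hat g(S^*\sd Z'\sd A)$ for every listed set $S^*$, every $Z'\subseteq Z$ of size at most $(m+2)k$, and every $A\subseteq V$ of size at most $3R$.
\item Select a set $S$ for which there are consistent mixtures $g',g''$ such that $S$ is light in $g'$ and $|g'(S)-g''(S)|>b^{-R}$. If there is none, stop.
\item Add $S$ to the list. Add to $Z$ every $j\in S$ with $1-\hat g(\{j\})\ge\theta^{3R+3}/2$. Return to step 1.
\end{enumerate}

\begin{lemma}\label{lem:inner}
Algorithm 1 stops after reading $n^{O(R)}\exp(b^{O(1)})$ values. At that point, $|g(S)-g'(S)|\le b^{-R}$ for every consistent $g'$ and every $S$ that is light in $g$.
\end{lemma}
\begin{proof}
The second claim follows from the stopping rule, because $g$ is consistent.

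All sets of size at most $3R$ are read at the start. By Lemma~\ref{lem:basic}, every selected set is bounded in all consistent mixtures and has at most $k$ large items. A large item has $\E\,p_j\ge\theta^{3R+3}$, so all large items of a selected set enter the pool. Conversely, an item that enters has $\E\,p_j\ge\theta^{3R+3}/4$. So each round adds at most $4M\theta^{-3R-3}$ items.

When $S$ is selected, split it into three parts. Let $D$ be its small items, let $W$ be its large items that belong to no previously selected set, and let $S^\circ$ be its other large items. The sets $W$ of different rounds are disjoint. The \emph{class} of $S$ is the pair of profiles of $W$ and $D$.

We claim that no class occurs more than $m+k$ times. Suppose that $S$ is selected after $m+k$ sets of its class. At most $k$ of their parts $W$ meet $S^\circ$. Choose $m$ that do not, and let $K$ be their union. Also choose one earlier set $S^*$ of the class, with small part $D_0$. The three sets $S^\circ$, $K\cup W$ and $D\cup D_0$ are pairwise disjoint, and $S^\circ\cup K\subseteq Z$.

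Let $g'$ be any consistent mixture. Step 1, applied to the listed set $\emptyset$, has read all values that Lemmas~\ref{lem:exchange} and~\ref{lem:clock} require. Let $\Psi$ and $\Lambda$ be the polynomials that they give. In both $g$ and $g'$,
\[
\|\pi_S-\pi_{S^\circ}\Lambda\Psi\|_1\le\|\pi_D-\Psi\|_1+\|\pi_W-\Lambda\|_2\|\Psi\|_2\le b^{-2R}+(12M\theta)^R\le2b^{-2R}.
\]
By disjointness, $\pi_{S^\circ}\Lambda\Psi$ is multilinear. Its weight is at most $3^{mk}(2k+1)^R(2n+1)^R$. A set in its support differs from $S^*$ in at most $2R$ small items, at most $R$ items of $W$, and at most $(m+2)k$ pool items. These pool items lie in $S^\circ$, in $K$, or among the large items of $S^*$. Thus every set in the support has been read, and \eqref{eq:rule} gives
\[
|g(S)-g'(S)|\le4b^{-2R}+2^{-mk}\le\tfrac12b^{-R}.
\]
This holds for all consistent $g'$, so $S$ could not have been selected. The claim follows.

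By Lemma~\ref{lem:basic}(c), the number of rounds is $\exp(b^{O(1)})$, and hence so is $|Z|$. For each listed set, step 1 reads at most $(|Z|+1)^{(m+2)k}(n+1)^{3R}$ values.
\end{proof}

Now put $\lambda=b^{-R}/n$ and $\xi=\zeta\lambda/2$. To \emph{estimate} a slate means to query it often enough to obtain all its winning probabilities within $\xi$ with high probability. An independent RUM is \emph{plausible} if it is within $\xi$ of all estimates made so far.

\paragraph{Algorithm 2 (Learning an independent RUM).}
Repeat the following at most $20(n+1)^3$ times.
\begin{enumerate}
\item Select a slate on which two plausible models are more than $6b^{-r}$ apart in total variation. If there is none, output any plausible model and stop.
\item Draw $Y_1,\dots,Y_r$ from this slate as in part 1 of Lemma~\ref{lem:cut}.
\item For each nonempty $I\subseteq[r]$ and each $i\in[n]$, obtain an estimate $\hat m_i$ of $P_{Y_I\cup\{i\}}(i)$. If $\hat m_i\ge\lambda$, run Algorithm 1 on the mixture of $(i,Y_I)$. To read $\hat g(X)$, divide an estimate of $P_{X\cup Y_I\cup\{i\}}(i)$ by $\hat m_i$.
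\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Abort if a run of Algorithm 1 exceeds its bounds from Lemma~\ref{lem:inner}, or if no model is plausible. Then at most $N_0=n^{O(r)}\exp(b^{O(1)})$ slates are estimated. With $O(\xi^{-2}\log(nN_0))$ queries for each, all estimates are accurate with probability at least $\frac9{10}$. This gives the stated number of queries.

Suppose that all estimates are accurate, so that the true model is plausible. When $\hat m_i\ge\lambda$, \eqref{eq:mix} shows that the mixture of $(i,Y_I)$ in any plausible model is within $2\xi/\lambda=\zeta$ of every value read. So this mixture is consistent, and Lemma~\ref{lem:inner} applies.

Call a round \emph{productive} if it draws a cut for the type of the selected slate. After such a round, let $S$ be any slate of that type, and consider any plausible rival. Fix $Y=Y_I$. For $i\in S$, we bound $|P_{S\cup Y}(i)-P'_{S\cup Y}(i)|$ in three cases.
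\begin{itemize}
\item If $\hat m_i<\lambda$, it is at most $\max\{m_i,m'_i\}\le\lambda+\xi$.
\item If $\hat m_i\ge\lambda$ and $S\setminus(Y\cup\{i\})$ is not light, it is at most $\max\{m_i,m'_i\}\le m_i+2\xi$.
\item Otherwise it is at most $m_ib^{-R}+2\xi$, by \eqref{eq:mix} and Lemma~\ref{lem:inner}.
\end{itemize}
By part 3 of Lemma~\ref{lem:cut}, the sum over $i\in S$ is at most $n(\lambda+2\xi)+b^{-R}+b^{7-R}\le2b^{7-R}$. Now combine Lemma~\ref{lem:under}, equation \eqref{eq:ie} and part 2 of Lemma~\ref{lem:cut}:
\[
\TV(P_S,P'_S)\le2b^{-r}+2^{r+1}b^{7-R}\le3b^{-r}.
\]
Hence this type is never selected again, and at most $(n+1)^3$ rounds are productive.

Whatever the history, each round is productive with probability at least $\frac12$. So the probability that the algorithm completes $20(n+1)^3$ rounds, of which at most $(n+1)^3$ are productive, is below $\frac1{10}$. With probability at least $\frac45$, the estimates are accurate and the algorithm stops in step 1. Its output is then within $6b^{-r}$ of the true model.
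\end{proof}

\section{Upper Bound: Arbitrary Accuracy}\label{sec:small}

For very small $\eps$, the factor $\exp(b^{O(1)})$ in Theorem~\ref{thm:upper} dominates, and a simpler algorithm does better. The parameters of Section~\ref{sec:upper} are not used from here on.

\begin{theorem}\label{thm:small}
For $n\ge16$ and $0<\eps\le\frac14$, an independent RUM can be learned within $\eps$ on every slate with $n^{O(\ln(1/\eps)+\ln\ln n)}$ queries.
\end{theorem}
\begin{proof}
Let $\ell=\lceil\ln(10/\eps)\rceil$. Fix a large integer constant $w$, and then a larger constant $w'$. The type of a slate now lists its crossing times at the levels $2^a\ell$, for $0\le a\le\lceil\log_2(w'\ln n)\rceil$. There are $n^{O(\ln\ln n)}$ types.

While two plausible models are more than $\eps$ apart on some slate $S^*$, the algorithm estimates every slate $X$ with $|X\sd S^*|\le2w\ell$, to accuracy $n^{-O(\ell)}$. At the end it outputs a plausible model. We show that, if the estimates are accurate, then no slate $S$ of the same type as $S^*$ is selected later. The query bound follows.

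\medskip\noindent\emph{Ranks.}
For $i\in S$, let $N_i$ and $N_i^*$ count the items of $S$ and of $S^*$ that arrive before $i$. For $0\le x<|S|$, let $\rho(x)$ be the probability that the item with $N_i=x$ has $N_i^*\le8\ell$. At the common crossing time of level $\ell$, \eqref{eq:cross} and the Chernoff bound give
\[
1-\rho(0)\le e^{-\ell}+(e/4)^{8\ell}\le2e^{-\ell}.
\]
For $w\ell<x<|S|$, let $y$ be the largest level that is at most $x/8$. Its crossing time is finite, and $y\ge\min\{x/16,\,w'\ell\ln n\}\ge32\ell$. By that time, more than $x$ items of $S$ arrive with probability at most $(e/4)^x$. At most $8\ell$ items of $S^*$ arrive with probability at most $e^{-y/8}$. Hence
\begin{equation}\label{eq:rho}
\rho(x)\le2e^{-y/8}\le2e^{-x/128}+2n^{-w'\ell/8}.
\end{equation}

\noindent\emph{A polynomial.}
Let $\mathsf T_d$ be the Chebyshev polynomial of degree $d=\lceil w^{2/3}\ell\rceil$. Put
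\[
f(x)=(1-x)\,q(x)^2,\qquad q(x)=\prod_{a=1}^{\ell}\Big(1-\frac xa\Big)\cdot\frac{\mathsf T_d\big(\frac{w\ell-x}{w\ell-\ell}\big)}{\mathsf T_d\big(\frac{w}{w-1}\big)} .
\]
Then $f(0)=1$, $f(x)\le0$ for $x\ge1$, and $\deg f\le w\ell$. The denominator is at least $\frac12(1+\sqrt{2/w})^d\ge\frac12\exp(w^{1/6}\ell)$. For integers $1\le x\le w\ell$ we thus have $|q(x)|\le2(ew)^\ell\exp(-w^{1/6}\ell)$. For large $w$, this gives $\sum_{x=1}^{w\ell}|f(x)|\le e^{-\ell}$. For integers $w\ell<x\le n$,
\[
|f(x)|\le x\Big(\frac{ex}\ell\Big)^{2\ell}\Big(\frac{4x}{w\ell}\Big)^{2d}\le\min\{e^{x/256},\,n^{w\ell}\}.
\]
Together with \eqref{eq:rho}, this gives $\sum_{x>w\ell}|f(x)|\rho(x)\le e^{-\ell}$.

\medskip\noindent\emph{The underestimate.}
Define $\uP(i)=\E\big[\mathbf 1[N_i^*\le8\ell]\,f(N_i)\big]$. In every model $\uP(i)\le P_S(i)$. In the true model,
\[
\sum_{i\in S}\uP(i)=\sum_xf(x)\rho(x)\ge1-4e^{-\ell}.
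\]
Let $B$ be the set of items that arrive before $i$. Newton's forward difference formula writes $f(N_i)$ as a combination of the indicators $\mathbf 1[A\subseteq B]$, where $A\subseteq S$ and $|A|\le w\ell$. The coefficients are at most $2^{w\ell}$ in absolute value, since $|f|\le1$ on $\{0,\dots,w\ell\}$. Also, $\mathbf 1[N_i^*\le8\ell]$ is the sum of $\mathbf 1[B\cap S^*=A']$ over $|A'|\le8\ell$.

By inclusion--exclusion over $A\cup A'$, the number $\uP(i)$ is a combination of estimated probabilities $P_X(i)$, with absolute coefficients summing to $n^{O(\ell)}$. So every plausible rival has $\sum_i|\uP(i)-\uP'(i)|\le e^{-\ell}$. Lemma~\ref{lem:under} gives $\TV(P_S,P'_S)\le5e^{-\ell}\le\eps/2$, and $S$ is not selected.
\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, and let $k$ be an integer with $2\le k\le n^{1/5}$. If $\eps\le(k\ln n)^{-10k}$, then $Q(n,\eps)\ge n^{k/2}/6$. This holds even if each winning probability only has to be estimated within additive error $\eps$.
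\end{theorem}

\subsection{A Curve with Vanishing Moments}

For $A\subseteq[k]$ and a vector or curve $\chi$ in $\mathbb R^k$, write $\chi_A=\prod_{a\in A}\chi_a$.

\begin{lemma}\label{lem:design}
There is a continuous piecewise linear curve $\chi:\mathbb R\to[-1,1]^k$ of period $1$, with $|\chi'_a|\le2k^2$, such that:
\begin{enumerate}
\item $\chi_A$ has mean zero for every nonempty $A\subsetneq[k]$;
\item $\chi_A\chi'_a$ has mean zero for every $A$ and $a$;
\item $\chi_{[k]}$ has mean $\sigma\ge(6k^2)^{-k}/(k+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be the roots of the Chebyshev polynomial $\mathsf T_k$. Their Lagrange polynomials are $\ell_j(x)=\frac1k\big(1+2\sum_{i=1}^{k-1}\mathsf T_i(x_j)\mathsf T_i(x)\big)$, so $|\ell_j|\le2$ on $[-1,1]$. Put
\[
z_j=\mathsf T_{k-1}(x_j)-k\sum_{i=1}^k\int_0^{x_i}\ell_j(x)\,dx .
\]
For $j,a\in[k]$, let $v^{j,a}\in\mathbb R^k$ have $x_j+z_j$ in coordinate $a$ and $x_j$ in all other coordinates. Its entries are at most $2k^2+2\le3k^2$ in absolute value. If $|A|=l\ge1$, then
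\[
\sum_{j,a}v^{j,a}_A=\sum_j\big(kx_j^l+l\,z_jx_j^{l-1}\big)=l\sum_j\mathsf T_{k-1}(x_j)\,x_j^{l-1},
\]
where we used $\sum_j\ell_j(x)x_j^{l-1}=x^{l-1}$. By the discrete orthogonality of Chebyshev polynomials, this is $0$ for $l<k$ and $k^22^{1-k}$ for $l=k$.

Divide the period into $k^2$ equal intervals, one for each pair $(j,a)$. On that interval let $\chi=\tau\,v^{j,a}/(3k^2)$, where $\tau$ is the symmetric tent function that rises from $0$ to $1$ and returns to $0$. The mean of $\tau^l$ is $1/(l+1)$, and the mean of $\tau^l\tau'$ is $0$. All three properties follow.
\end{proof}

\subsection{The Planted Model}

Set
\[
d=\lceil(k\ln n)^2\rceil,\qquad \omega=50kd,\qquad \eta=\frac1{4\pi d+2k^2\omega}.
\]
Let $\phi(t)=\sin^{2d}(2\pi t)$ on $[\frac12,1]$ and $\phi(t)=0$ on $[0,\frac12]$. Define $y_a(t)=\eta\,\phi(t)\chi_a(\omega t)$. Since $|\phi'|\le4\pi d$, we have $|y'_a|\le1$. So $t+y_a(t)$ is a distribution function on $[0,1]$.

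We specify models by arrival times in $[0,1]$, whose negatives are the utilities. In the \emph{null model} all arrival times are uniform, so every slate has a uniform winner. In a \emph{planted model}, a set $K$ of $k$ items has the distribution functions $t+y_1(t),\dots,t+y_k(t)$, and all other items are uniform.

\begin{lemma}\label{lem:osc}
Let $f$ have period $1$, mean zero and $|f|\le1$. Let $s$ and $l$ be integers with $0\le s\le d$ and $1\le l\le k$. If $\psi$ is $(1-t)^s\phi^l$ or $(1-t)^s\phi^{l-1}\phi'/(4\pi d)$, then $\big|\int_0^1\psi(t)f(\omega t)\,dt\big|\le e^{-d}$.
\end{lemma}
\begin{proof}
On $[\frac12,1]$, the function $\phi^l$ is a combination of complex exponentials with frequencies at most $4\pi dl$ and absolute coefficients summing to $1$. So the $j$-th derivatives of $\phi^l$ and of $\phi^{l-1}\phi'/(4\pi d)=(\phi^l)'/(4\pi dl)$ are bounded by $(4\pi dk)^j$. Leibniz's rule gives $|\psi^{(d)}|\le(d+4\pi dk)^d\le(\omega/e)^d$.

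The function $\psi$ and its first $d-1$ derivatives vanish at $\frac12$ and at $1$. The successive periodic antiderivatives of $f$ with mean zero are all bounded by $1$. Integrating by parts $d$ times proves the lemma.
\end{proof}

\begin{lemma}\label{lem:plant}
The following hold for sufficiently large $n$.
\begin{enumerate}
\item If $|S|>d$ or $K\not\subseteq S$, then the two models are within total variation distance $n^{-k}$ on $S$.
\item If $i\notin K$, then the winning probabilities of $i$ in $K\cup\{i\}$ differ by more than $2(k\ln n)^{-10k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The distribution functions of the two models coincide on $[0,\frac12]$. So the winners can be coupled to coincide whenever some item of $S$ arrives by time $\frac12$. For $|S|>d$, the distance is therefore at most $2^{-d}\le n^{-k}$.

Now let $|S|\le d$, and expand the product in \eqref{eq:win}. Let $A$ range over the sets of indices of planted items in $S\setminus\{i\}$. Each $A$ gives the term
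\[
(-\eta)^{|A|}(1-t)^{|S|-1-|A|}\phi(t)^{|A|}\chi_A(\omega t).
\]
It is multiplied by the density of $i$. This density is $1$ if $i\notin K$, and it is
\[
1+\eta\phi'(t)\chi_a(\omega t)+\eta\omega\,\phi(t)\chi'_a(\omega t)
\]
if $i$ is the planted item of index $a$. The term $A=\emptyset$, multiplied by $1$, integrates to $1/|S|$.

Suppose that $K\not\subseteq S$. By Lemma~\ref{lem:design}, the periodic factor of every other product has mean zero. Since $4\pi d\eta\le1$ and $2k^2\omega\eta\le1$, Lemma~\ref{lem:osc} bounds the integral of each by $e^{-d}$. The distance is thus at most $3d\,2^ke^{-d}\le n^{-k}$.

For $S=K\cup\{i\}$, the only other periodic factor with nonzero mean is $\chi_{[k]}$. Write it as $\sigma+(\chi_{[k]}-\sigma)$. Then
\[
\Big|P_S(i)-\frac1{k+1}\Big|\ge\eta^k\sigma\int_0^1\phi^k\,dt-2^{k+1}e^{-d}.
\]
The function $\phi^k$ equals $1$ at $\frac34$ and is $4\pi dk$-Lipschitz, so its integral is at least $1/(4\pi dk)$. Also $\eta\ge1/(102k^3d)$. Hence the first term is at least
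\[
\frac{(612k^5d)^{-k}}{4\pi dk(k+1)}\ge(k\ln n)^{-9k}.
\]
The second term is at most $\frac12(k\ln n)^{-9k}$, because $d\ge(k\ln n)^2$. Part 2 follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the planted items uniformly at random. Run a learner that makes $q$ queries on both models, with the same internal randomness. As long as the two runs coincide, couple their next answers optimally.

The run on the null model is independent of $K$. Since $d\le\sqrt n$, each of its queries both has size at most $d$ and contains $K$ with probability at most $(d/n)^k\le n^{-k/2}$. By part 1 of Lemma~\ref{lem:plant}, the runs differ with probability at most $q(n^{-k/2}+n^{-k})\le2qn^{-k/2}$.

By part 2, no output is correct for both models. Both runs succeed with probability at least $\frac13$, and in that event they must differ. Hence $2qn^{-k/2}\ge\frac13$.
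\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the bound of Theorem~\ref{thm:upper} as $n^{O(r)}\exp(b^{C})$ with $C\ge1$, and let $c=1/(4C)$. For $L\le(\ln n)^c$, take $b=\lceil(\ln n)^{3c}\rceil$ and $r=\lceil\ln(6/\eps)/\ln b\rceil$. For large $n$, the hypotheses of that theorem hold, $\exp(b^C)\le n$, and $r=O(1+L/\ln\ln n)$. This is the upper bound in part 1. It also gives $Q(n,\eps)\le n^{O(L)}$ when $L\le\ln\ln n$, and Theorem~\ref{thm:small} gives the same when $L>\ln\ln n$.

For the lower bound, let $\eps\ge1/n$ and $k=\lfloor L/(20\ln\ln n)\rfloor$. Then $k\le\ln n$. If $k\ge2$, we have $(k\ln n)^{10k}\le e^L$, and Theorem~\ref{thm:lower} gives $Q(n,\eps)\ge n^{k/2}/6$.

If $k<2$, it suffices to show that $Q(n,\eps)=\Omega(n)$. Consider the $n!$ models in which the items have a fixed order. No output is correct for two of them. With its randomness fixed, a learner that makes $q$ queries has at most $n^q$ possible outputs. Hence $n^q\ge\frac23n!$, so $q=\Omega(n)$.

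The last sentence of the theorem follows from these bounds, because $Q(n,\eps)$ is nonincreasing in $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM26} D. Alovisetti, M. Mussi, and A. M. Metelli. Learning a ranking from human feedback in log-concave random utility models. arXiv:2610.07973, 2026.

\bibitem{APX12} H. Azari Soufiani, D. C. Parkes, and L. Xia. Random utility theory for social choice. In \emph{NeurIPS}, 2012.

\bibitem{BM60} H. D. Block and J. Marschak. Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press, 1960.

\bibitem{BCWZ99} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka. Bounds for small-error and zero-error quantum algorithms. In \emph{FOCS}, 1999.

\bibitem{CM19} S. Chen and A. Moitra. Beyond the low-degree algorithm: Mixtures of subcubes and their applications. In \emph{STOC}, 2019.

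\bibitem{CGK26} F. Chierichetti, M. Giacchini, R. Kumar, S. Lattanzi, A. Panconesi, E. Tani, and A. Tomkins. Learning multinomial logits in $O(n\log n)$ time. arXiv:2601.04423, 2026.

\bibitem{CGK24} F. Chierichetti, M. Giacchini, R. Kumar, A. Panconesi, and A. Tomkins. Tight bounds for learning RUMs from small slates. In \emph{NeurIPS}, 2024.

\bibitem{CAL94} D. Cohn, L. Atlas, and R. Ladner. Improving generalization with active learning. \emph{Machine Learning}, 15, 1994.

\bibitem{Gin70} J. Ginibre. General formulation of Griffiths' inequalities. \emph{Communications in Mathematical Physics}, 16, 1970.

\bibitem{HHSW21} Y. Hu, Z. Huang, Y. Shen, and X. Wang. Targeting makes sample efficiency in auction design. In \emph{EC}, 2021.

\bibitem{KLS96} J. Kahn, N. Linial, and A. Samorodnitsky. Inclusion-exclusion: Exact and approximate. \emph{Combinatorica}, 16, 1996.

\bibitem{Luce59} R. D. Luce. \emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley, 1959.

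\bibitem{SG20} A. Saha and A. Gopalan. Best-item learning in random utility models with subset choices. arXiv:2002.07994, 2020.

\bibitem{Suck02} R. Suck. Independent random utility representations. \emph{Mathematical Social Sciences}, 43, 2002.

\bibitem{SGEK22} F. Susan, N. Golrezaei, E. Emamjomeh-Zadeh, and D. Kempe. Active learning for non-parametric choice models. arXiv:2208.03346, 2022.

\bibitem{Thu27} L. L. Thurstone. A law of comparative judgment. \emph{Psychological Review}, 34, 1927.

\end{thebibliography}

\end{document}
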